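\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dispersion on homogeneous vector bundles]{Sharp Dispersion and Strichartz Estimates on Homogeneous Vector Bundles over Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
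We determine the dispersive behavior of the Schr\"odinger flow on every homogeneous vector bundle over a symmetric space of noncompact type, of any rank. Differential forms and spinors are included. On the absolutely continuous subspace, the $L^1\to L^\infty$ norm is asymptotic to $(4\pi|t|)^{-d/2}$ at small times and comparable to $|t|^{-\nu/2}$ at large times. The integer $\nu\ge1$ is read off from the Plancherel densities at the thresholds. We also find the exact range of the global Strichartz estimates. The range known for functions persists if $\nu\ge3$. If $\nu=2$, only the inhomogeneous estimates with both time exponents equal to $2$ are lost. If $\nu=1$, every estimate with time exponent below $4$ fails. The last case occurs for spinors on all real hyperbolic spaces, and for forms of middle degree on all symmetric spaces of fundamental rank one. The proof writes the kernel as a superposition of Euclidean Gaussians and separates the discrete series and the threshold profiles.
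\end{abstract}

\maketitle

\section{Introduction}

On $\R^d$ the Laplacian acts on vector fields, forms and spinors one component at a time. The Schr\"odinger flow does not see the type of the field, and in every case
\[
\|e^{it\Delta}\|_{L^1\to L^\infty}=(4\pi|t|)^{-d/2}.
\]
On a curved space the components are coupled, and the rate of dispersion may depend on the bundle. We determine this dependence on symmetric spaces of noncompact type.

Let $G$ be a connected noncompact semisimple Lie group with finite center, and $K$ a maximal compact subgroup. We give $X=G/K$ the metric induced by a positive multiple of the Killing form, and put $d=\dim X\ge2$. A finite-dimensional unitary representation $(\tau,V)$ of $K$ defines the Hermitian bundle $E=G\times_KV$, with its canonical connection $\nabla$. We consider the self-adjoint operator
\begin{equation}\label{eq:L}
L=\nabla^*\nabla+Q,\qquad Q=Q^*\in\End_K(V),
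\end{equation}
on $L^2(X,E)$, and the equation $i\partial_tu=Lu$. The Hodge Laplacian, the Lichnerowicz Laplacian and the square of the Dirac operator all have this form.

For functions the problem is well understood. Real hyperbolic spaces were treated by Banica \cite{Ban}, Anker--Pierfelice \cite{AP} and Ionescu--Staffilani \cite{IS}, and the remaining spaces of rank one by Anker--Pierfelice--Vallarino \cite{APV}. Anker, Meda, Pierfelice, Vallarino and Zhang \cite{AMPVZ} settled the case of arbitrary rank. They proved decay like $|t|^{-D/2}$ at large times, where $D\ge3$ is the rank plus twice the number of positive reduced roots. This rate is integrable, so the Strichartz estimates hold globally, for a whole triangle of exponents.

For nontrivial bundles the closest result is that of Guo, Wang, Zhang and Zheng \cite{GWZZ} on line bundles over the hyperbolic plane, that is, on the Landau Hamiltonian with field $B$. After removing the Landau levels they obtain the rate $|t|^{-3/2}$, except for $B\in\frac12+\mathbb Z$, where a threshold resonance lowers it to $|t|^{-1/2}$. So the scalar theory does not carry over unchanged. To our knowledge the decay rate and the Strichartz range were not known for general bundles, even for forms on $\mathbb H^n$. For the heat flow on forms, the large-time decay was computed by Lohou\'e--Mehdi \cite{LM} and Olbrich \cite{Olb}. That flow sees only the bottom of the spectrum, while the Schr\"odinger flow sees every threshold.

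By Harish-Chandra's Plancherel theorem, recalled in Section~\ref{sec:spectral}, $L^2(X,E)$ is a finite sum of discrete series and continuous series. The discrete series give eigenvalues of infinite multiplicity, and we write $P_{ac}$ for the projection that removes them. A continuous series $\sigma$ is parametrized by $\lambda\in\R^{l_\sigma}$, $l_\sigma\ge1$, and has a real-analytic Plancherel density $\mu_\sigma(\lambda)\ge0$. Put
\begin{equation}\label{eq:nu}
\nu_\sigma=l_\sigma+\operatorname{ord}_{\lambda=0}\mu_\sigma,\qquad \nu=\min_\sigma\nu_\sigma,
\end{equation}
where $\operatorname{ord}$ is the order of vanishing and the minimum is over the continuous series occurring in $E$. We write $U(t)=e^{-itL}P_{ac}$, and $L^q$ for $L^q(X,E)$.

\begin{theorem}\label{thm:main}
Let $L$ be given by \eqref{eq:L} and let $2<q,\tilde q\le\infty$. Then
\begin{align}
\|U(t)\|_{L^{\tilde q'}\to L^q}&\lesssim|t|^{-d\max\{\frac12-\frac1q,\,\frac12-\frac1{\tilde q}\}},&&0<|t|\le1,\label{eq:small}\\
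\|U(t)\|_{L^{\tilde q'}\to L^q}&\sim|t|^{-\nu/2},&&|t|\ge1.\label{eq:large}
\end{align}
Moreover, $\|U(t)\|_{L^1\to L^\infty}=(4\pi|t|)^{-d/2}(1+O(|t|))$ as $t\to0$.
\end{theorem}

\begin{remark}
The bound \eqref{eq:large} is two-sided. It comes from an asymptotic expansion whose leading term is a finite sum of threshold profiles; see Theorem~\ref{thm:large}.
\end{remark}

\begin{remark}
For the trivial bundle $\nu=D$, and we recover the estimates of \cite{AMPVZ}. The finite covers of $\mathrm{SL}_2(\R)$ give the rates of \cite{GWZZ} for rational $B$. Irrational $B$ requires a group with infinite center, which we do not treat.
\end{remark}

The exponent $\nu$ also decides which Strichartz estimates hold. Let
\[
\Delta_\nu=\Bigl\{\bigl(\tfrac1p,\tfrac1q\bigr):\ 2<q<\infty,\quad \tfrac2p+\tfrac dq\ge\tfrac d2,\quad p\ge\max\bigl\{2,\tfrac4\nu\bigr\}\Bigr\}\cup\bigl\{(0,\tfrac12)\bigr\}.
\]

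\begin{corollary}[Strichartz estimates]\label{cor:str}
Let $2\le p\le\infty$ and $2\le q<\infty$. The estimate
\begin{equation}\label{eq:hom}
\|U(t)f\|_{L^p(\R;L^q)}\lesssim\|f\|_{L^2}
\end{equation}
holds if and only if $(1/p,1/q)\in\Delta_\nu$. For $(1/p,1/q)$ and $(1/\tilde p,1/\tilde q)$ in $\Delta_\nu$, the estimate
\begin{equation}\label{eq:inhom}
\Bigl\|\int_0^tU(t-s)F(s)\,ds\Bigr\|_{L^p(\R;L^q)}\lesssim\|F\|_{L^{\tilde p'}(\R;L^{\tilde q'})}
\end{equation}
holds, except when $\nu=p=\tilde p=2$. In that case it fails.
\end{corollary}

The densities $\mu_\sigma$ are known explicitly, so finding $\nu$ is a finite computation. Here are the main geometric cases.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[(a)] For $j$-forms on $\mathbb H^n$, one has $\nu=1$ if $n$ is odd and $j=(n\pm1)/2$, and $\nu=3$ otherwise. For spinors on $\mathbb H^n$, one has $\nu=1$ for all $n\ge2$.
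\item[(b)] Suppose that the fundamental rank $\delta=\rk G-\rk K$ is positive. Then $\nu\ge\delta$ for every bundle, with equality for $j$-forms whenever $|2j-d|\le\delta$.
\item[(c)] If $G$ is a complex group of rank $l$, then
\[
\nu=l+2\min_\sigma\#\{\alpha>0:\langle\sigma,\alpha\rangle=0\},
\]
where $\sigma$ runs over the weights of $\tau$ and $\alpha$ over the positive roots of $K$.
\end{enumerate}
\end{proposition}

\begin{remark}
The global $L^{2+4/d}_{t,x}$ estimate therefore fails for $1$-forms on $\mathbb H^3$, for $2$-forms on $\mathrm{SL}_3(\R)/\mathrm{SO}(3)$, and for spinors on $\mathbb H^n$ with $n\ge3$. In these cases there are neither eigenvalues nor trapped geodesics. The borderline value $\nu=2$ occurs for $3$-forms on $\mathbb H^3\times\mathbb H^3$.
\end{remark}

We take the plan of the proof from \cite{GWZZ}. There the continuous part of the heat kernel is written as a Euclidean Gaussian integrated against an explicit weight, this formula is continued to imaginary time, and the threshold profile is split off. No closed formula is available for a general bundle. We build the weight from two pieces instead: a compactly supported measure that represents the matrix coefficients, and the Fourier transform of the Plancherel density, which has an exponentially decaying tail. This settles large times. At small times it gives only a crude polynomial bound, but that bound allows us to move from the time $it$ to $it+|t|^{N+1}$, where the heat parametrix of Minakshisundaram and Pleijel \cite{MP} applies. Parametrices with controlled coefficients were used for functions on symmetric spaces in \cite{AZ,AMPVZ}, through the wave equation. The passage from kernel bounds to operator bounds follows \cite{AP}.

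Section~\ref{sec:prelim} contains the convolution estimates and two elementary lemmas. Section~\ref{sec:spectral} describes the spectral resolution and proves Proposition~\ref{prop:examples}. The kernel asymptotics are obtained in Section~\ref{sec:kernel}. Theorem~\ref{thm:main} and Corollary~\ref{cor:str} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Constants may depend on $G$, $\tau$, $Q$ and the Lebesgue exponents. Complex powers are principal.

The space $V$ is an orthogonal sum of irreducible $K$-modules on each of which $Q$ is a scalar. The operator $L$ splits accordingly, and $\nu$ is the least of the exponents of the summands. Adding a constant to $L$ only multiplies $U(t)$ by a phase. Hence, in proving Theorem~\ref{thm:main} and Corollary~\ref{cor:str}, we may and do assume that \emph{$\tau$ is irreducible and $L=\nabla^*\nabla\ge0$}. Then $L$ differs from minus the Casimir operator by a constant.

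\subsection{Geometry and convolution estimates}

Let $\mathfrak g=\mathfrak k\oplus\fp$ be the Cartan decomposition, and let $|g|$ be the distance from $gK$ to the origin. Haar measure on $G$ is normalized to project to the Riemannian volume. In the normal coordinates $x\in\fp\mapsto\exp(x)K$ this volume is $J(x)\,dx$, where
\[
J(x)=\det\nolimits_{\fp}S_x\ge1,\qquad S_x=\frac{\sinh\ad x}{\ad x}.
\]
Let $\Xi$ be Harish-Chandra's ground spherical function, and put $\Xi_N(g)=(1+|g|)^N\Xi(g)$. On the positive Weyl chamber, $\Xi$ lies between $e^{-\rho}$ and a polynomial multiple of $e^{-\rho}$, where $\rho$ is the half-sum of the positive roots \cite[Ch.~4]{GV}. Consequently
\begin{equation}\label{eq:Xi}
\Xi_N\in L^r(G)\quad(2<r\le\infty),\qquad J(x)^{-1/2}\lesssim\Xi_d(\exp x).
\end{equation}
The tempered spherical functions are bounded in modulus by $\Xi$. The spherical inversion formula and the Cauchy--Schwarz inequality therefore give
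\begin{equation}\label{eq:L2L2}
|w_1*w_2|\le\|w_1\|_{L^2}\|w_2\|_{L^2}\,\Xi
\end{equation}
for $K$-biinvariant $w_1,w_2\in L^2(G)$; see also \cite{CHH}.

Sections of $E$ are functions $f:G\to V$ with $f(gk)=\tau(k)^{-1}f(g)$. We say that an operator has kernel $h:G\to\End V$ if it acts by
\begin{equation}\label{eq:kernel}
f\mapsto\int_Gh(g'^{-1}g)f(g')\,dg',\qquad\text{where}\quad h(k_1gk_2)=\tau(k_2)^{-1}h(g)\tau(k_1)^{-1}.
\end{equation}
The function $\|h\|$ is then biinvariant, and $g\mapsto h(g)v$ is a section for each $v\in V$.

\begin{lemma}\label{lem:KS}
If $\|h\|\le\Xi_N$ and $2<q,\tilde q\le\infty$, then the operator with kernel $h$ maps $L^{\tilde q'}$ to $L^q$, with a bound that is independent of $h$.
\end{lemma}

\begin{proof}
It suffices to treat the scalar operator $f\mapsto f*\Xi_N$. The cases $q=\infty$ and $\tilde q=\infty$ follow from \eqref{eq:Xi}. The Kunze--Stein theorem \cite{Cow} states that $\|f*w\|_2\lesssim\|f\|_2\|w\|_r$ for $1\le r<2$. Interpolation with $\|f*w\|_\infty\le\|f\|_1\|w\|_\infty$ gives $\|f*w\|_q\lesssim\|f\|_{q'}\|w\|_{rq/2}$. For $q>2$ we can choose $r<2$ with $rq/2>2$, which settles the case $\tilde q=q$. The other cases follow by interpolation.
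\end{proof}

\subsection{The Laplacian in normal coordinates}

We identify a section $f$ with the function $x\mapsto f(\exp x)$ on $\fp$. Let $C_b^\infty$ be the class of functions on $\fp$ whose Euclidean derivatives of all orders are bounded. Put
\[
\mathcal L=J^{1/2}LJ^{-1/2},\qquad \gamma_z(x)=(4\pi z)^{-d/2}e^{-|x|^2/(4z)}.
\]

\begin{lemma}\label{lem:normal}
The coefficients of $\mathcal L$ belong to $C_b^\infty$. For every smooth function $a(x)$,
\begin{equation}\label{eq:transport}
(\partial_z+\mathcal L)(\gamma_za)=\gamma_z\bigl(z^{-1}x\cdot\partial_xa+\mathcal La\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\mathbf e_i)$ be an orthonormal basis of $\fp$. The quadratic form of $L$ is $\sum_i\|\mathbf e_if\|^2$, where $\mathbf e_i$ acts as a left-invariant vector field. The differential of $\exp$ at $x$, translated to the identity, is $(1-e^{-\ad x})/\ad x$. It maps $S_x^{-1}\mathbf e_i$ to $\mathbf e_i-\tanh(\frac12\ad x)\mathbf e_i$, and the second term lies in $\mathfrak k$. Let $X_i$ be the Euclidean derivative in the direction $S_x^{-1}\mathbf e_i$. We obtain
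\[
\mathcal L=\sum_i\mathcal D_i^*\mathcal D_i,\qquad \mathcal D_i=X_i-\tau\bigl(\tanh(\tfrac12\ad x)\mathbf e_i\bigr)-\tfrac12X_i\log J,
\]
with adjoints taken with respect to $dx$.

For $y\in\fp$ we have $\partial_y\log J=\frac12\operatorname{tr}_{\mathfrak g}\bigl(F_0(\ad x)\ad y\bigr)$, where $F_0(\zeta)=\coth\zeta-1/\zeta$. The coefficients of $\mathcal D_i$ are thus built from the matrices $F(\ad x)$, where $F$ is $\zeta/\sinh\zeta$, $\tanh(\zeta/2)$ or $F_0$. These three functions are bounded and holomorphic on $|\Im\zeta|\le1$. The matrix $\ad x$ is symmetric, so $F(\ad x)$ is bounded. By Cauchy's formula, each $x$-derivative of $F(\ad x)$ is an integral over the lines $\Im\zeta=\pm1$ of products containing at least two resolvents $(\zeta-\ad x)^{-1}$. On these lines the resolvent has norm at most $1$, and the integral of its squared norm is at most $2\pi\dim\mathfrak g$. This proves the first assertion.

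Since $(\ad x)x=0$, we have
\[
X_i\gamma_z=-\frac{x_i}{2z}\gamma_z,\qquad \mathcal R:=\sum_ix_i\mathcal D_i=x\cdot\partial_x-\tfrac12(x\cdot\partial_x\log J).
\]
Also $\mathcal R^*=-x\cdot\partial_x-d-\frac12(x\cdot\partial_x\log J)$. Therefore
\[
\mathcal L(\gamma_za)=\gamma_z\mathcal La+\frac{\gamma_z\mathcal Ra-\mathcal R^*(\gamma_za)}{2z}
=\gamma_z\Bigl(\mathcal La+\frac{x\cdot\partial_xa}{z}+\Bigl(\frac d{2z}-\frac{|x|^2}{4z^2}\Bigr)a\Bigr).
\]
The last term is $-(\partial_z\gamma_z)a$.
\end{proof}

\subsection{A Gaussian integral}

\begin{lemma}\label{lem:gauss}
Let $\mu\not\equiv0$ be holomorphic and of polynomial growth in a tube $|\Im\lambda|<\eta$ of $\mathbb C^l$. Assume that $\mu\ge0$ on $\R^l$, and let $2m$ be its order of vanishing at $0$. The integral
\[
I(z,Y)=\int_{\R^l}e^{-z|\lambda|^2+i\lambda\cdot Y}\mu(\lambda)\,d\lambda,\qquad\Re z>0,\quad Y\in\R^l,
\]
extends to a $C^1$ function on $\{\Re z\ge0,\ z\ne0\}\times\R^l$. There are $N$ and $c>0$ such that
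\begin{align}
|I(z,Y)|+|\partial_zI(z,Y)|&\lesssim|z|^{-N}(1+|Y|)^N,&&|z|\le2,\label{eq:Ismall}\\
|I(z,Y)-cz^{-l/2-m}|&\lesssim|z|^{-l/2-m-1}(1+|Y|)^N,&&|z|\ge1.\label{eq:Ilarge}
\end{align}
\end{lemma}

\begin{proof}
For large $n$, the function $(1+\lambda\cdot\lambda)^{-n}\mu(\lambda)$ is holomorphic and integrable in a smaller tube. A shift of contour shows that
\begin{equation}\label{eq:muW}
\mu(\lambda)=(1+|\lambda|^2)^n\int_{\R^l}e^{i\lambda\cdot Y'}W(Y')\,dY',\qquad|W(Y')|\lesssim e^{-\eta'|Y'|},
\end{equation}
for some $\eta'>0$. Hence $I(z,Y)=(\pi/z)^{l/2}\Psi(\frac1{4z},Y)$, where
\[
\Psi(s,Y)=\int_{\R^l}\bigl[(1-\Delta)^ne^{-s|\cdot|^2}\bigr](Y+Y')\,W(Y')\,dY'.
\]
The Gaussian has modulus at most $1$ for $\Re s\ge0$. So $\Psi$ is smooth on this closed half-plane, and
\[
|\partial_s^j\Psi(s,Y)|\le C_j(1+|s|)^{2n}(1+|Y|)^{2n+2j}.
\]
This gives the extension and \eqref{eq:Ismall}.

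By \eqref{eq:muW},
\[
\partial_s^j\Psi(0,Y)=\Delta_\lambda^j\bigl(e^{i\lambda\cdot Y}\mu(\lambda)\bigr)\big|_{\lambda=0}.
\]
This vanishes for $j<m$. For $j=m$ it equals the constant $\Delta^m\mu^0$, where $\mu^0$ is the homogeneous part of degree $2m$ in the Taylor series of $\mu$. That constant is a positive multiple of the mean of $\mu^0$ over the unit sphere. It is positive because $\mu^0\ge0$ and $\mu^0\not\equiv0$. Taylor's formula in $s$ now gives \eqref{eq:Ilarge}, with $c=\pi^{l/2}\Delta^m\mu^0/(4^mm!)$.
\end{proof}

\section{Spectral theory of the bundle Laplacian}\label{sec:spectral}

\subsection{Spectral resolution}

Let $P=MAN_P$ be a cuspidal parabolic subgroup of $G$, where $P=G$ is allowed, and let $\sigma$ be a discrete series representation of $M$. Write $\fa_\sigma$ for the Lie algebra of $A$ and $l_\sigma$ for its dimension. For $\lambda\in\fa_\sigma^*$, let $\pi_{\sigma,\lambda}$ be the representation unitarily induced from $\sigma\otimes e^{i\lambda}\otimes1$. In the compact picture its restriction to $K$ does not depend on $\lambda$.

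We say that $\sigma$ \emph{occurs in $E$} if this restriction contains $\tau$. In that case we fix isometric $K$-embeddings $T_1,\dots,T_r$ of $V$, whose ranges are orthogonal and span the $\tau$-isotypic subspace, and we set
\begin{equation}\label{eq:Phi}
\Phi_{\sigma,\lambda}(g)=\sum_{j=1}^rT_j^*\pi_{\sigma,\lambda}(g^{-1})T_j.
\end{equation}
This kernel defines a nonnegative form on $C_c^\infty(X,E)$, and $\Phi_{\sigma,\lambda}(1)=r\Id$. Computing the Casimir operator in $\pi_{\sigma,\lambda}$ gives
\begin{equation}\label{eq:eigen}
L\Phi_{\sigma,\lambda}=(e_\sigma+|\lambda|^2)\Phi_{\sigma,\lambda}
\end{equation}
for a real constant $e_\sigma$.

We use the Plancherel theorem in the following form. It is the $\tau$-isotypic part of the decomposition of $L^2(G)$, with all positive constants absorbed in the densities.

\begin{proposition}[Harish-Chandra {\cite[\S\S25, 27]{HC}}; see also {\cite[Ch.~13]{Wal}}]\label{prop:HC}
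Up to conjugacy, finitely many pairs $(MA,\sigma)$ occur in $E$. To these correspond mutually orthogonal projections $P_\sigma$, which commute with $L$ and have sum $I$, and functions $\mu_\sigma\ge0$ on $\fa_\sigma^*$, not identically zero, with the following properties.
\begin{enumerate}
\item[(i)] If $F$ is a bounded Borel function that decreases rapidly at $+\infty$, then $F(L)P_\sigma$ has kernel
\[
\int_{\fa_\sigma^*}F(e_\sigma+|\lambda|^2)\,\Phi_{\sigma,\lambda}(g)\,\mu_\sigma(\lambda)\,d\lambda.
\]
\item[(ii)] The density $\mu_\sigma$ extends holomorphically, with polynomial growth, to a tube around $\fa_\sigma^*$.
\end{enumerate}
\end{proposition}

If $l_\sigma=0$, the integral is a single term and $e_\sigma$ is an eigenvalue. These discrete series play the role of the Landau levels in \cite{GWZZ}. If $l_\sigma\ge1$, the spectrum of $L$ on the range of $P_\sigma$ is absolutely continuous and equals $[e_\sigma,\infty)$. Thus $P_{ac}=\sum_{l_\sigma\ge1}P_\sigma$. This sum is not empty, since a minimal parabolic subgroup always contributes. All $e_\sigma$ are nonnegative because $L\ge0$.

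The next lemma restates the classical estimate for Eisenstein integrals in the form we need.

\begin{lemma}\label{lem:abel}
For each $g\in G$ there is an $\End V$-valued measure $w_{\sigma,g}$ on $\fa_\sigma$, supported in $\{|Y|\le|g|\}$ and of total variation $O(\Xi(g))$, such that
\[
\Phi_{\sigma,\lambda}(g)=\int_{\fa_\sigma}e^{i\lambda(Y)}\,dw_{\sigma,g}(Y)\qquad(\lambda\in\fa_\sigma^*).
\]
\end{lemma}

\begin{proof}
For $k\in K$ write $gk=\kappa\,m\,e^{H}n$ according to the decomposition $G=K\exp(\mathfrak m\cap\fp)AN_P$. Then $|H|\le|g|$, because $H$ is an orthogonal projection of the Iwasawa projection of $gk$. By the definition of the induced representation,
\[
\langle\Phi_{\sigma,\lambda}(g)v,v'\rangle=\sum_j\int_Ke^{-(i\lambda+\rho_P)(H)}\bigl\langle\sigma(m)^{-1}(T_jv)(\kappa),(T_jv')(k)\bigr\rangle\,dk.
\]
We define $w_{\sigma,g}$ by pushing the integrand for $\lambda=0$ forward under $k\mapsto-H$.

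The functions $T_jv$ take their values in a fixed finite-dimensional space of $(K\cap M)$-finite vectors. Since $\sigma$ is tempered, the inner product is $O(\Xi_M(m)|v||v'|)$, where $\Xi_M$ is the ground spherical function of $M$; see \cite{CHH} or \cite[Ch.~5]{Wal}. Finally,
\[
\int_Ke^{-\rho_P(H)}\,\Xi_M(m)\,dk=\Xi(g).
\]
This identity follows from the integral that defines $\Xi$, on replacing $k$ by $kk'$ and averaging over $k'\in K\cap M$.
\end{proof}

\subsection{Thresholds and their exponents}

We call $e_\sigma$, for $l_\sigma\ge1$, a \emph{threshold}, and $\Phi_{\sigma,0}$ its \emph{profile}. Thresholds may be embedded in the continuous spectrum of another series. By Proposition~\ref{prop:HC}(i), the spectral measure of $[e_\sigma,e_\sigma+\varepsilon]$ in the series $\sigma$ has size $\varepsilon^{\nu_\sigma/2}$. The resolvent of $LP_\sigma$ at $e_\sigma-\varepsilon$ therefore grows like $\varepsilon^{-1/2}$ if $\nu_\sigma=1$ and like $\log(1/\varepsilon)$ if $\nu_\sigma=2$. The first case is a threshold resonance of the kind found in \cite{GWZZ}.

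\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) Here $l_\sigma=1$ for every continuous series. Put $\varrho=(n-1)/2$. By Camporesi and Higuchi \cite{CH94,CH96}, the densities for coexact $j$-forms, $0\le j\le n-1$, and for spinors are constant multiples of
\[
\frac{|\Gamma(i\lambda+\varrho+1)|^2}{(\lambda^2+(\varrho-j)^2)\,|\Gamma(i\lambda)|^2}
\qquad\text{and}\qquad
\frac{|\Gamma(i\lambda+\frac n2)|^2}{|\Gamma(i\lambda+\frac12)|^2},
\]
respectively. The first has a double zero at $\lambda=0$ if $j\ne\varrho$, and is positive there if $j=\varrho$. The second is positive. Exact $j$-forms carry the same series as coexact $(j-1)$-forms, and (a) follows.

(b) If $P$ is cuspidal, then $\fa_\sigma$ together with a compact Cartan subalgebra of $\mathfrak m$ is a Cartan subalgebra of $\mathfrak g$. Hence $\nu_\sigma\ge l_\sigma\ge\delta$, and there is no discrete series. By Proposition~\ref{prop:HC}, applied to each irreducible summand, the trace of the Hodge heat kernel at the origin is $O(t^{-\nu/2})$ as $t\to\infty$. On the other hand, the Novikov--Shubin invariant in degree $j$ equals $\delta$ for $\frac{d-\delta}2\le j\le\frac{d+\delta}2-1$; see \cite{LM} and \cite[Theorem~1.1]{Olb}. This means in particular that the heat trace on $j$-forms is not $O(t^{-\beta/2})$ for any $\beta>\delta$. So $\nu=\delta$ in these degrees. The Hodge star gives the remaining degree $j=\frac{d+\delta}2$.

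(c) The only cuspidal parabolic subgroups are the Borel subgroups. For them $M$ is a maximal torus of $K$, and $\sigma$ occurs in $E$ exactly when it is a weight of $\tau$. After a linear change of the variable $\lambda$, the density is a multiple of $\prod_{\alpha>0}(\langle\sigma,\alpha\rangle^2+\langle\lambda,\alpha\rangle^2)$; see \cite[Ch.~XIII]{Kna}.
\end{proof}

\section{Heat kernel and Schr\"odinger propagator}\label{sec:kernel}

\subsection{Heat kernel}

For $\Re z>0$, let $h_z^\sigma$, $h_z^{ac}$ and $h_z$ be the kernels of $e^{-zL}P_\sigma$, $e^{-zL}P_{ac}$ and $e^{-zL}$. For a continuous series, let $I_\sigma$ and $c_\sigma>0$ be given by Lemma~\ref{lem:gauss} with $\mu=\mu_\sigma$. Proposition~\ref{prop:HC} and Lemma~\ref{lem:abel} give the representation
\begin{equation}\label{eq:rep}
h_z^\sigma(g)=e^{-ze_\sigma}\int_{\fa_\sigma}I_\sigma(z,Y)\,dw_{\sigma,g}(Y).
\end{equation}

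\begin{proposition}\label{prop:heat}
The kernels $h_z^\sigma$ extend continuously to $\{\Re z\ge0,\ z\ne0\}$, and $h_{it}^\sigma$ is the kernel of $e^{-itL}P_\sigma$. There is $N\ge2$ such that, on this set,
\begin{align}
\|h_z(g)-h_z^{ac}(g)\|&\lesssim\Xi(g),\label{eq:disc}\\
\|h_z(g)\|+\|\partial_zh_z(g)\|&\lesssim|z|^{-N}\Xi_N(g),&&|z|\le2,\label{eq:crude}\\
\bigl\|e^{ze_\sigma}h_z^\sigma(g)-c_\sigma z^{-\nu_\sigma/2}\Phi_{\sigma,0}(g)\bigr\|&\lesssim|z|^{-\nu_\sigma/2-1}\Xi_N(g),&&|z|\ge1,\quad l_\sigma\ge1.\label{eq:profile}
\end{align}
\end{proposition}

\begin{proof}
For a discrete series, $h_z^\sigma$ is $e^{-ze_\sigma}$ times a fixed kernel, which is $O(\Xi)$ by Lemma~\ref{lem:abel}. For a continuous series, insert \eqref{eq:Ismall} and \eqref{eq:Ilarge} into \eqref{eq:rep}. The measure $w_{\sigma,g}$ is supported in $|Y|\le|g|$, has variation $O(\Xi(g))$, and has total mass $\Phi_{\sigma,0}(g)$. This gives the extension and the three bounds.

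As $\varepsilon\downarrow0$, the operator $e^{-(\varepsilon+it)L}P_\sigma$ converges strongly to $e^{-itL}P_\sigma$. Dominated convergence against two sections in $C_c^\infty$ identifies the kernel of the limit.
\end{proof}

\subsection{Large times}

Let $\mathcal T$ be the set of thresholds $e_\sigma$ with $\nu_\sigma=\nu$. For $e\in\mathcal T$, let $A_e$ be the operator with kernel
\[
\sum_{\sigma:\ \nu_\sigma=\nu,\ e_\sigma=e}c_\sigma\Phi_{\sigma,0}.
\]

\begin{theorem}\label{thm:large}
Let $2<q,\tilde q\le\infty$. The operators $A_e$, $e\in\mathcal T$, are bounded from $L^{\tilde q'}$ to $L^q$, define nonnegative forms, and are linearly independent. For $|t|\ge1$,
\begin{equation}\label{eq:expansion}
\Bigl\|U(t)-(it)^{-\nu/2}\sum_{e\in\mathcal T}e^{-ite}A_e\Bigr\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-(\nu+1)/2}.
\end{equation}
\end{theorem}

\begin{proof}
Boundedness follows from Lemmas~\ref{lem:abel} and~\ref{lem:KS}, and nonnegativity from \eqref{eq:Phi}. At the identity, the kernel of $A_e$ is a positive multiple of $\Id$, so it is not zero. By \eqref{eq:eigen} it is an eigenfunction of the differential operator $L$ with eigenvalue $e$. Hence the $A_e$ are linearly independent.

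Now sum \eqref{eq:profile} over the continuous series, with $z=it$. Those with $\nu_\sigma\ne\nu$ satisfy $\nu_\sigma\ge\nu+1$. The kernel of the difference in \eqref{eq:expansion} is therefore $O(|t|^{-(\nu+1)/2}\Xi_N)$, and Lemma~\ref{lem:KS} applies.
\end{proof}

\subsection{Small times}

Define $\End V$-valued functions on $\fp$ by
\[
a_0=\Id,\qquad a_j(x)=-\int_0^1s^{j-1}(\mathcal La_{j-1})(sx)\,ds\quad(j\ge1).
\]
They satisfy $(j+x\cdot\partial_x)a_j=-\mathcal La_{j-1}$. By Lemma~\ref{lem:normal} and induction, every $a_j$ belongs to $C_b^\infty$. By \eqref{eq:transport}, the function
\[
u_n(z,x)=J(x)^{-1/2}\gamma_z(x)\sum_{j=0}^nz^ja_j(x)
\]
solves
\begin{equation}\label{eq:error}
(\partial_z+L)u_n=r_n,\qquad r_n(z,x)=z^nJ(x)^{-1/2}\gamma_z(x)(\mathcal La_n)(x).
\end{equation}
The construction commutes with the action of $K$. So $u_n(z)$ and $r_n(z)$ extend to functions on $G$ with the covariance property in \eqref{eq:kernel}.

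Fix an integer $b>d/4$. By elliptic regularity and the local Sobolev inequality, $(1+L)^{-b}$ maps $L^2$ to bounded continuous sections, and its kernel is square integrable.

\begin{lemma}\label{lem:parametrix}
Let $n\ge d/2+2b$. For $\Re z>0$ and $|z|\le2$,
\[
\|h_z(\exp x)-u_n(z,x)\|\le C_n\,|z|^{n+1-d/2-2b}(\Re z)^{-b-d/4}\,\Xi(\exp x).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $v\in V$, and put $\varepsilon=\Re z$. For $0<\theta\le1$, the function $J^{1/2}u_n(\theta z)v$ belongs to the Schwartz class of $\fp$. Since $L$ is essentially self-adjoint on $C_c^\infty$, Lemma~\ref{lem:normal} shows that $u_n(\theta z)v$ lies in the domain of every power of $L$. The same holds for $r_n(\theta z)v$. By \eqref{eq:error},
\[
\frac d{d\theta}\Bigl(e^{-(1-\theta)zL}u_n(\theta z)v\Bigr)=z\,e^{-(1-\theta)zL}r_n(\theta z)v.
\]
As $\theta\downarrow0$, the measures $u_n(\theta z,x)J(x)\,dx$ have bounded variation and converge to $\delta_0\Id$ against bounded continuous functions. This is seen by substituting $x=\sqrt\theta\,y$. For $\varphi\in C_c^\infty(X,E)$, the sections $e^{-(1-\theta)\bar zL}\varphi$ converge uniformly to $e^{-\bar zL}\varphi$. It follows that $e^{-(1-\theta)zL}u_n(\theta z)v\to h_zv$ in the sense of distributions. Hence
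\begin{equation}\label{eq:duhamel}
u_n(z)v-h_zv=z\int_0^1e^{-(1-\theta)zL}r_n(\theta z)v\,d\theta,
\end{equation}
where the integral converges by the estimate that follows.

We have $\Re\frac1{4\theta z}\ge\varepsilon/16$. Therefore
\[
|\partial_x^\alpha\gamma_{\theta z}(x)|\lesssim|\theta z|^{-d/2-|\alpha|}(1+|x|)^{|\alpha|}e^{-\varepsilon|x|^2/16}.
\]
Multiplication by $J^{1/2}$ is unitary from $L^2(X,E)$ to $L^2(\fp,dx;V)$. The coefficients of $\mathcal L$ and the function $a_n$ are in $C_b^\infty$. Thus
\begin{align*}
\|(1+L)^br_n(\theta z)v\|_{L^2}
&=|\theta z|^n\,\|(1+\mathcal L)^b(\gamma_{\theta z}\mathcal La_nv)\|_{L^2(dx)}\\
&\lesssim|\theta z|^{n-d/2-2b}\,\varepsilon^{-b-d/4}.
\end{align*}
The operators $e^{-(1-\theta)zL}$ are contractions that commute with $L$. By \eqref{eq:duhamel}, the function $R=(1+L)^b(u_n(z)-h_z)$ satisfies
\[
\|R\|_{L^2(G)}\lesssim|z|^{n+1-d/2-2b}\varepsilon^{-b-d/4}.
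\]
Finally, $\|u_n(z)-h_z\|$ is bounded pointwise by the convolution of $\|R\|$ with the norm of the kernel of $(1+L)^{-b}$. Both functions are biinvariant and square integrable, so \eqref{eq:L2L2} completes the proof.
\end{proof}

The bound in Lemma~\ref{lem:parametrix} blows up on the imaginary axis. But the power of $\Re z$ does not depend on $n$, while \eqref{eq:crude} holds up to the axis. Together they give the sharp estimate.

\begin{theorem}\label{thm:small}
There is $N'$ such that, for $0<|t|\le1$ and all $x\in\fp$,
\begin{equation}\label{eq:smallkernel}
\Bigl\|h_{it}^{ac}(\exp x)-\frac{e^{i|x|^2/(4t)}}{(4\pi it)^{d/2}J(x)^{1/2}}\Id\Bigr\|\lesssim|t|^{1-d/2}\,\Xi_{N'}(\exp x).
\end{equation}
\end{theorem}

\begin{proof}
Take $N$ from Proposition~\ref{prop:heat}, and put $z=|t|^{N+1}+it$. Integrating \eqref{eq:crude} along the segment from $it$ to $z$ gives
\[
\|h_{it}-h_z\|\lesssim|t|\,\Xi_N.
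\]
Choose $n$ with $n-d/2-2b\ge(N+1)(b+d/4)$. Since $|z|\sim|t|$, Lemma~\ref{lem:parametrix} gives
\[
\|h_z-u_n(z)\|\lesssim|t|\,\Xi.
\]
The $a_j$ are bounded, so $\|u_n(z)-J^{-1/2}\gamma_z\Id\|\lesssim|t|^{1-d/2}J^{-1/2}$. As $N\ge2$, we also have
\[
|\gamma_z(x)-\gamma_{it}(x)|\lesssim|t|^{N+1}|t|^{-d/2-2}(1+|x|)^2\le|t|^{1-d/2}(1+|x|)^2.
\]
We add these four bounds and use \eqref{eq:Xi}. By \eqref{eq:disc}, replacing $h_{it}$ by $h_{it}^{ac}$ costs $O(\Xi)$, which is admissible because $d\ge2$.
\end{proof}

\section{Dispersive and Strichartz estimates}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $L^1\to L^\infty$ norm of $U(t)$ is the supremum of $\|h_{it}^{ac}\|$. Since $J\ge J(0)=1$ and $\Xi_{N'}$ is bounded, Theorem~\ref{thm:small} gives the asserted asymptotics as $t\to0$.

By the same theorem and \eqref{eq:Xi}, we have $\|U(t)\|_{L^1\to L^r}\lesssim|t|^{-d/2}$ for $0<|t|\le1$ and $2<r\le\infty$. Suppose that $q\le\tilde q$. Put $\theta=1-2/\tilde q$, and define $r\in(2,\infty]$ by $\theta/r=1/q-1/\tilde q$. Interpolation with $\|U(t)\|_{L^2\to L^2}\le1$ gives
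\[
\|U(t)\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-d\theta/2},
\]
which is \eqref{eq:small}. The case $q\ge\tilde q$ follows by duality.

The upper bound in \eqref{eq:large} follows from Theorem~\ref{thm:large}. By linear independence and compactness, the norm of $\sum_e\zeta_eA_e$ has a positive lower bound as the $\zeta_e$ range over the unit circle. So \eqref{eq:expansion} gives the lower bound for $|t|\ge t_0$, for some $t_0$. On the compact set $1\le|t|\le t_0$, the norm of $U(t)$ is lower semicontinuous and never zero. It is therefore bounded below there too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:str}]
\emph{Sufficiency.} Take two pairs in $\Delta_\nu$ with $q,\tilde q>2$. Then $p,\tilde p<\infty$. We bound the operator
\[
F\mapsto\int\chi(t,s)\,U(t-s)F(s)\,ds
\]
from $L^{\tilde p'}L^{\tilde q'}$ to $L^pL^q$, where $\chi$ is $1$, $\mathbf 1_{s<t}$ or $\mathbf 1_{s>t}$. By the $TT^*$ argument, the case $\chi=1$ with equal pairs gives \eqref{eq:hom}. The other two choices give \eqref{eq:inhom}. Let $I_j=[j,j+1)$, and split the $(t,s)$-plane into the squares $I_j\times I_k$.

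First take the squares with $|j-k|\le1$. On an interval of length $2$, Theorem~\ref{thm:main} gives
\[
\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}.
\]
The theorem of Keel and Tao \cite{KT} then gives the required bound on this interval for the pairs $(p_0,q)$ and $(\tilde p_0,\tilde q)$, where $2/p_0+d/q=2/\tilde p_0+d/\tilde q=d/2$. These pairs are admissible for that theorem, since $p_0\ge p\ge2$, $\tilde p_0\ge\tilde p\ge2$ and $q,\tilde q<\infty$. H\"older's inequality in time replaces $p_0,\tilde p_0$ by $p,\tilde p$. We sum over the squares using $\ell^{\tilde p'}\subset\ell^p$.

On the other squares $|t-s|\ge1$. By \eqref{eq:large}, it suffices to bound convolution with $|t|^{-\nu/2}\mathbf 1_{|t|\ge1}$ from $L^{\tilde p'}(\R)$ to $L^p(\R)$. Put $a=1/p+1/\tilde p$, so that $0<a\le\min\{1,\nu/2\}$. If $a<1$, the kernel is at most $|t|^{-a}$ and the Hardy--Littlewood--Sobolev inequality applies. If $a=1$ and $\nu\ge3$, the kernel is integrable.

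There remains the case $\nu=p=\tilde p=2$, in which we claim only \eqref{eq:hom}. So let $\chi=1$ and $\tilde q=q$. The region $1\le|t-s|\le2$ and the remainder in \eqref{eq:expansion} contribute integrable kernels. It is thus enough to bound, for each $e\in\mathcal T$, the form
\[
\iint_{|t-s|>2}\frac{e^{-i(t-s)e}}{t-s}\,\langle A_eF(s),F(t)\rangle\,ds\,dt.
\]
The function $t^{-1}e^{-ite}\mathbf 1_{|t|>2}$ has a bounded Fourier transform. We apply Plancherel's theorem in $t$, with values in the Hilbert space defined by the nonnegative form of $A_e$. This bounds the double integral by
\[
C\int\langle A_eF(t),F(t)\rangle\,dt\lesssim\|F\|_{L^2L^{q'}}^2.
\]

For the pair $(\infty,2)$, the estimate \eqref{eq:hom} is trivial. If one of the two pairs in \eqref{eq:inhom} is $(\infty,2)$, then \eqref{eq:inhom} follows from \eqref{eq:hom} by duality and Minkowski's inequality.

\smallskip
\emph{Necessity.} Assume \eqref{eq:hom}. If $q=2$, conservation of the $L^2$ norm forces $p=\infty$. Let $q>2$, and fix a unit vector $v\in V$.

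Take $f=h_\varepsilon^{ac}v$ with $\varepsilon$ small, so that $U(t)f=h^{ac}_{\varepsilon+it}v$. By \eqref{eq:disc} and Lemma~\ref{lem:parametrix} with $n$ large,
\[
\|f\|_{L^2}^2=\langle h_{2\varepsilon}^{ac}(1)v,v\rangle\lesssim\varepsilon^{-d/2},\qquad
|U(t)f(\exp x)|\gtrsim\varepsilon^{-d/2}\quad\text{for }|t|\le\varepsilon,\ |x|\le\sqrt\varepsilon.
\]
Hence $\varepsilon^{1/p+d/(2q)-d/2}\lesssim\varepsilon^{-d/4}$. Letting $\varepsilon\to0$ gives $2/p+d/q\ge d/2$.

Next choose $\sigma$ with $\nu_\sigma=\nu$, and take $f=e^{Te_\sigma}h_T^\sigma v$ with $T$ large. By \eqref{eq:profile}, $\|f\|_{L^2}^2\lesssim T^{-\nu/2}$. By the same estimate, $|U(t)f|\gtrsim T^{-\nu/2}$ for $|t|\le T$ on a fixed neighborhood of the origin, because $\Phi_{\sigma,0}(1)$ is a positive multiple of $\Id$. Hence $T^{1/p-\nu/2}\lesssim T^{-\nu/4}$, and so $p\ge4/\nu$.

Finally, let $\nu=2$, and suppose that \eqref{eq:inhom} holds with $p=\tilde p=2$. Choose $e\in\mathcal T$ and $\varphi\in C_c^\infty(X,E)$ with $\langle A_e\varphi,\varphi\rangle>0$. Put $F(s)=\mathbf 1_{[0,T]}(s)e^{-ise}\varphi$, and pair the Duhamel term with $F$. The result is $O(T)$ by \eqref{eq:inhom}. By \eqref{eq:expansion}, it equals
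\[
\int_0^T(T-s)\,e^{ise}\langle U(s)\varphi,\varphi\rangle\,ds=-i\langle A_e\varphi,\varphi\rangle\,T\log T+O(T).
\]
Indeed, the remainder in \eqref{eq:expansion} is integrable, and $\int_1^T(T-s)s^{-1}e^{is(e-e')}\,ds=O(T)$ for every other threshold $e'$. This is a contradiction for large $T$.
\end{proof}

\end{document}
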